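# Free actions on $S^5\times S^5$ and $S^{11}\times S^{11}$ by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton and Ünlü proved that a non-abelian extension $\Gamma$ of $S^1$ by $\mathbb Z/3\times\mathbb Z/3$ acts freely and smoothly on $S^5\times S^5$, and that every finite odd order subgroup of $G_2$ acts freely and smoothly on $S^{11}\times S^{11}$. We obtain both theorems from the map $Z\mapsto ZZ^*-\frac13I$, without gluing or surgery. The proof shows that each of these groups acts freely on both products.

## 1. Introduction

Let $\omega=e^{2\pi i/3}$, and let $\Gamma$ be the compact Lie group generated by a central circle $S^1$ and elements $a,b$ subject to
$$a^3=b^3=1,\qquad ab=\omega\, ba .$$
Let $G_2$ be the compact exceptional Lie group of dimension 14. The two main theorems of Hambleton and Ünlü [HU1] are the following.

**Theorem A.** *The group $\Gamma$ acts freely and smoothly on $S^5\times S^5$.*

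**Theorem B.** *Every finite subgroup of $G_2$ of odd order acts freely and smoothly on $S^{11}\times S^{11}$.*

### Previous work

In [HU1], Theorem A is proved by cutting six copies of $S^1\times D^4\times S^5$ out of a linear action and gluing in pieces of two other linear actions. The gluing matrices are checked to be equivariant by computation, and the resulting manifold is identified using $\pi_4(U(3))=0$.

Theorem B is proved there by equivariant surgery on $S^{11}\times V_2(\mathbb R^7)$. That proof uses Swan's projective modules, the Bak–Wall calculation of surgery obstruction groups, Browder's theorem on the Kervaire invariant, and the stable stem $\pi_{22}^S$.

A later paper [HU2] treats the analogue $\Gamma_p$ of $\Gamma$ for every odd prime $p$. It shows, by bordism and surgery, that the *finite* subgroups of $\Gamma_p$ act freely and smoothly on $S^{2p-1}\times S^{2p-1}$. I know of no proofs of Theorems A and B in full other than the original ones.

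For spheres of unequal dimensions there is a short construction due to Adem, Davis and Ünlü [ADU]. Let $\xi$ be the bundle over $S^5\subset\mathbb C^3$ with fibre $z^\perp$ at $z$. Every finite subgroup of $SU(3)$ acts freely on the sphere bundle of $\xi\oplus\xi$, which is $S^5\times S^7$.

### What is new

We deduce Theorems A and B from one statement with an elementary proof.

**Main Theorem.** *Let $G\subset U(3)$ be a closed subgroup such that*

1. *the image of $G$ in $PU(3)=U(3)/S^1$ is finite of odd order, and*
2. *every $g\ne1$ in $G$ that has $1$ as an eigenvalue has three distinct eigenvalues.*

*Then $G$ acts freely and smoothly on $S^5\times S^5$ and on $S^{11}\times S^{11}$.*

From [ADU] we borrow the idea of using the sphere bundle of a sum of orthogonal complements. The new step is to take the complement of $ZZ^*-\frac13I$ in the space $\mathbb R^8$ of traceless Hermitian $3\times 3$ matrices. For a group of odd order this space is a *complex* representation $\mathbb C^4$. The complement therefore has complex rank 3, which is the rank needed to make the two spheres equidimensional.

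The argument also gives three results that, to my knowledge, are new:

- Every odd order subgroup of $G_2$ acts freely and smoothly already on $S^5\times S^5$.
- The whole group $\Gamma$ acts freely and smoothly on $S^{11}\times S^{11}$.
- For every odd prime $p$, the whole group $\Gamma_p$ acts freely and smoothly on $S^{2p-1}\times S^{2p-1}$. This contains the main theorem of [HU2].

Sections 2–4 are the complete proof of Theorems A and B. Besides linear algebra, they use only basic character theory and two classical facts:

- A smooth map to a manifold of larger dimension is not surjective (the easy case of Sard's theorem).
- $G_2$ acts orthogonally on $\mathbb R^7$, and the stabilizer of every unit vector is isomorphic to $SU(3)$ [Ad, Chapter 5]. This fact is also used in [HU1].

Section 5 treats $\Gamma_p$ and is not needed for Theorems A and B.

## 2. Two standard lemmas

Both lemmas are classical, and we include their proofs. The first says that a stably trivial bundle whose rank exceeds the dimension of the base is trivial (compare [KM, Lemma 3.5]).

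**Lemma 1.** *Let $M$ be a smooth manifold with $\dim M<n$. Let $u_1,\dots,u_k\colon M\to\mathbb R^{n+k}$ be smooth maps that are orthonormal at each point. Then*
$$X=\{(x,v)\in M\times\mathbb R^{n+k} : |v|=1,\ v\perp u_1(x),\dots,u_k(x)\}$$
*is a smooth submanifold diffeomorphic to $M\times S^{n-1}$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. If $k\geq1$, then $\dim M<n+k-1$, so $u_k\colon M\to S^{n+k-1}$ misses some point $e$. Let $R_x$ be the reflection in the hyperplane perpendicular to $u_k(x)-e$. It depends smoothly on $x$ and sends $u_k(x)$ to $e$. The diffeomorphism $(x,v)\mapsto(x,R_xv)$ of $M\times\mathbb R^{n+k}$ carries $X$ onto the corresponding set for the $k-1$ orthonormal vectors $R_xu_1(x),\dots,R_xu_{k-1}(x)$ in $e^\perp\cong\mathbb R^{n+k-1}$. ∎

The second lemma is a theorem of Burnside, with the usual Frobenius–Schur proof.

**Lemma 2.** *Let a finite group $Q$ of odd order act orthogonally on a finite-dimensional real vector space $V$.*

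*(a) If $\dim V$ is odd, then $Q$ fixes a unit vector.*

*(b) If $\dim V$ is even, then some orthogonal map $J$ with $J^2=-1$ commutes with $Q$. Taking $J$ as multiplication by $i$ makes $V$ a unitary representation.*

*Proof.* First let $U$ be a nontrivial irreducible orthogonal representation of $Q$, with real-valued character $\chi$. Squaring is a bijection of $Q$, so $\sum_g\chi(g^2)=\sum_g\chi(g)=0$. The skew-symmetric endomorphisms of $U$ that commute with $Q$ therefore form a space of dimension
$$\dim(\Lambda^2U)^Q=\frac1{2|Q|}\sum_g\bigl(\chi(g)^2-\chi(g^2)\bigr)=\frac1{2|Q|}\sum_g\chi(g)^2>0 .$$
Choose $K\neq0$ in this space. The symmetric map $-K^2=K^TK$ has $Q$-invariant eigenspaces, so it is a positive scalar $c^2$. Then $J=K/c$ is as required on $U$. In particular $\dim U$ is even.

In general, $V$ is the orthogonal sum of such representations $U$ and the fixed space $V^Q$. Hence $\dim V^Q\equiv\dim V \pmod 2$, which proves (a). For (b), choose any orthogonal complex structure on $V^Q$. ∎

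## 3. The construction

We write $W^g$ for the subspace of a representation $W$ fixed by $g$.

**Proposition 3.** *Let $n=2dr$ with $d,r\geq1$. Let a compact Lie group $G$ act smoothly on $S^{n-1}$, and let $W$ be a unitary representation of $G$ of complex dimension $d+1$. Suppose that*

*(i) there is a smooth equivariant map $F\colon S^{n-1}\to W\setminus\{0\}$, and*

*(ii) $\dim_{\mathbb C}W^g\le1$ for every $g\ne1$ that has a fixed point in $S^{n-1}$.*

*Then $G$ acts freely and smoothly on $S^{n-1}\times S^{n-1}$.*

*Proof.* Dividing $F$ by its length, assume that $|F|=1$. The diagonal action of $G$ on $S^{n-1}\times W^r$ preserves
$$X=\Bigl\{(x,w_1,\dots,w_r) : \ \sum_j|w_j|^2=1,\ \ w_j\perp\mathbb C F(x)\text{ for all }j\Bigr\}.$$
In $W^r\cong\mathbb R^{n+2r}$, consider the $2r$ vectors that have $F(x)$ or $iF(x)$ in one slot and zero elsewhere. They are orthonormal over $\mathbb R$. By Lemma 1, $X$ is a submanifold diffeomorphic to $S^{n-1}\times S^{n-1}$, and so $G$ acts smoothly on this product.

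Suppose that $g\ne1$ fixes $(x,w_1,\dots,w_r)\in X$. Then $g$ fixes $F(x)$, so $W^g=\mathbb CF(x)$ by (ii). Each $w_j$ lies in this line and is perpendicular to it. Hence every $w_j$ is zero, a contradiction. ∎

**Proof of the Main Theorem.** Let $W$ be the 8-dimensional real space of traceless Hermitian $3\times3$ matrices, with inner product $\operatorname{tr}(HH')$. The group $G$ acts orthogonally on $W$ by conjugation, through its image in $PU(3)$. By hypothesis 1 and Lemma 2(b), $W$ can be made into a unitary representation of complex dimension 4.

Let $r=1$ or $2$. Regard $S^{6r-1}$ as the set of complex $3\times r$ matrices $Z$ with $\operatorname{tr}(ZZ^*)=1$, and let $G$ act by left multiplication. Define
$$F\colon S^{6r-1}\to W,\qquad F(Z)=ZZ^*-\tfrac13I .$$
This map is smooth, and $F(gZ)=gF(Z)g^{-1}$. It is nowhere zero, because $ZZ^*$ has rank at most $r<3$. So (i) holds.

If $g\neq1$ fixes some $Z$, then $g$ has eigenvalue 1, so its eigenvalues are distinct by hypothesis 2. In an orthonormal eigenbasis of $g$, the space $W^g$ therefore consists of the real diagonal matrices of trace zero. It has real dimension 2, hence complex dimension 1. So (ii) holds.

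Proposition 3 with $d=3$ now gives a free smooth action on $S^{6r-1}\times S^{6r-1}$. ∎

## 4. Theorems A and B

**Proof of Theorem A.** Let $S^1$ act on $\mathbb C^3$ by scalars, and put
$$a(z_1,z_2,z_3)=(z_2,z_3,z_1),\qquad b(z_1,z_2,z_3)=(z_1,\omega z_2,\omega^2z_3).$$
These maps satisfy the relations of $\Gamma$. Every element of $\Gamma$ has the form $g=\lambda a^jb^k$ with $\lambda\in S^1$ and $0\le j,k\le2$, and it acts as a scalar only if $j=k=0$. So $\Gamma$ embeds in $U(3)$, and its image in $PU(3)$ has order 9.

If $g\neq1$ has eigenvalue 1, then $g$ is not a scalar, so $(j,k)\ne(0,0)$. Since $aga^{-1}=\omega^kg$ and $bgb^{-1}=\omega^{-j}g$, the spectrum of $g$ is invariant under multiplication by $\omega$. It is therefore $\{1,\omega,\omega^2\}$, and the Main Theorem applies. ∎

**Proof of Theorem B.** Let $G\subset G_2$ be finite of odd order. By Lemma 2(a), $G$ fixes a unit vector in $\mathbb R^7$, so $G$ embeds in $SU(3)$. Hypothesis 1 is clear.

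If $g\ne1$ in $G$ has eigenvalue 1, then its eigenvalues are $1,\lambda,\lambda^{-1}$. Here $\lambda\neq1$ because $g\ne1$, and $\lambda\ne-1$ because $g$ has odd order. So the three eigenvalues are distinct, and the Main Theorem applies. ∎

In both cases we obtain actions on both $S^5\times S^5$ and $S^{11}\times S^{11}$.

**Remark (Theorem A in coordinates).** For Theorem A alone, Lemma 2 can be replaced by a formula. Let $\Gamma$ act on $W=\mathbb C^4$ with $S^1$ acting trivially and
$$aw=(w_2,w_3,w_1,\omega w_4),\qquad bw=(\omega w_1,\omega w_2,\omega w_3,w_4).$$
For $z\in S^5$ put
$$F(z)=\bigl(\bar z_1z_2,\ \bar z_2z_3,\ \bar z_3z_1,\ |z_1|^2+\omega^2|z_2|^2+\omega|z_3|^2\bigr).$$
Substitution shows that $F$ is equivariant. If its first three entries vanish, then exactly one $z_j$ is nonzero, so the fourth entry is nonzero.

For $j\neq0$, the fixed space of $a^jb^k$ is a line in $\mathbb C^3\times0$. The fixed space of $b$ and of $b^2$ is $0\times\mathbb C$. Nontrivial scalars have no fixed point on $S^5$. So Proposition 3 applies, and the free $\Gamma$-manifold is given by one equation:
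$$\{(z,w)\in S^5\times S^7:\langle w,F(z)\rangle=0\}\ \cong\ S^5\times S^5 .$$

**Remark (dimension 5 is the smallest possible).** The non-abelian group $\langle a,b\rangle$ of order 27 lies in $SU(3)\subset G_2$. Lewis [Le, Theorem A] proved that if $m$ is odd and $p$ is an odd prime not dividing $m+1$, then every $p$-group acting freely on $S^m\times S^m$ is abelian. For even $m$, the Euler characteristic 4 excludes a free action of a group of order 27. Hence this group acts freely on no $S^m\times S^m$ with $m<5$.

## 5. A further application: all odd primes

Let $p$ be an odd prime and $\zeta=e^{2\pi i/p}$. Let $\Gamma_p$ be generated by a central circle and elements $a,b$ subject to $a^p=b^p=1$ and $ab=\zeta\,ba$.

**Theorem C.** *The group $\Gamma_p$ acts freely and smoothly on $S^{2p-1}\times S^{2p-1}$.*

We use the following standard consequence of the transversality theorem (see [Hi, Chapter 3]). Suppose that the rank of a real vector bundle exceeds the dimension of its base manifold, and that a smooth section has no zeros on a closed set $C$. Then some nowhere zero smooth section agrees with it on $C$.

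*Proof.* Embed $\Gamma_p$ in $U(p)$ as in Section 4, with $a$ the cyclic shift and $b=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$. Then $\Gamma_p$ acts on $S^{2p-1}$, and $Q=\Gamma_p/S^1\cong(\mathbb Z/p)^2$ acts on $\mathbb{CP}^{p-1}$. We apply Proposition 3 with $d=p$ and $r=1$.

For each of the $p+1$ subgroups $L\subset Q$ of order $p$, choose a one-dimensional unitary representation of $Q$ with kernel $L$. Let $W$ be their direct sum. A nontrivial element of $Q$ lies in exactly one $L$, so its fixed space in $W$ is the line $W^L$. Nontrivial scalars have no fixed point on $S^{2p-1}$, so (ii) holds.

Let $\Sigma\subset\mathbb{CP}^{p-1}$ be the set of points with nontrivial stabilizer in $Q$. As in Section 4, the spectrum of a non-scalar element of $\Gamma_p$ is invariant under multiplication by $\zeta$. Its $p$ eigenvalues are therefore distinct, so $\Sigma$ is finite. Since $ab=\zeta\,ba$, the matrices $a$ and $b$ have no common eigenvector. Hence the stabilizer of each point of $\Sigma$ is one of the groups $L$.

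Because $W^L\ne0$, there is an equivariant map $\Sigma\to W\setminus\{0\}$. Extend it smoothly to $\mathbb{CP}^{p-1}$ and average over $Q$. The result is a smooth equivariant map $F_0\colon\mathbb{CP}^{p-1}\to W$ with the same values on $\Sigma$. It has no zeros on some closed invariant neighbourhood $N$ of $\Sigma$.

The group $Q$ acts freely on $M=\mathbb{CP}^{p-1}\setminus\Sigma$. Equivariant maps $M\to W$ are thus sections of the vector bundle $(M\times W)/Q\to M/Q$, which has real rank $2p+2$ over a manifold of dimension $2p-2$. By the fact stated above, with $C=(N\setminus\Sigma)/Q$, we can change $F_0$ outside $N$ to obtain a smooth equivariant map $\mathbb{CP}^{p-1}\to W\setminus\{0\}$. Composing with the projection $S^{2p-1}\to\mathbb{CP}^{p-1}$ gives (i). ∎
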